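# Short Proofs for Detecting $K_{2,q}$, $W_4$, and $K_5^-$ as Induced Minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet, Dallard, Dumas, Hilaire, Milanič, Perez, and Trotignon showed that $K_{2,3}$ can be detected as an induced minor in time $\mathcal O(n^{13}(n+m))$. They also gave polynomial-time algorithms for $K_{2,q}$, for the 4-wheel $W_4$, for the graph $K_5^-$ obtained from $K_5$ by deleting an edge, and for any fixed graph when the input has bounded tree-independence number. We give short, elementary proofs of these results.

For $K_{2,3}$, a single exchange argument shows that one side of a model can be recovered from five vertices by a graph search. This gives an $\mathcal O(n^5(n+m))$ algorithm that uses neither Truemper configurations nor shortest path detectors. The algorithms for $K_{2,q}$, $W_4$, and $K_5^-$ use no tree decompositions, and none of the proofs uses a logical metatheorem.

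## 1 Introduction

Many graph classes, such as chordal graphs and planar graphs, are closed under deleting vertices and contracting edges, that is, under taking *induced minors*. Recognizing such a class leads to the problem of testing whether a fixed graph $H$ is an induced minor of an input graph $G$. For ordinary minors, the problem is polynomial for every $H$ [14]. For induced minors it can be NP-complete [11], even when $H$ is a tree [12]. Polynomial-time algorithms for all graphs $H$ on five vertices were completed only recently [6, 10].

Several basic positive results are due to Bousquet et al. [4]. They detect $K_{2,3}$ by reducing to four families of induced subgraphs: pyramids, thetas, long prisms, and broken wheels. Earlier algorithms handle the first two families. The last one requires a shortest path detector that enumerates 13-tuples of vertices.

They also detect any fixed $H$ in graphs of bounded tree-independence number, by bounding the chromatic number of minimal models and applying a metatheorem of Lima et al. [13]. Structure theorems of Dallard, Milanič, and Štorgel [8] then give algorithms for $W_4$, $K_5^-$, and $K_{2,q}$ in arbitrary graphs. The case of $K_5^-$ is also covered by [6]. The test for $K_{2,3}$ has since been used by Chudnovsky and Maier [5] to recognize the graphs whose minimal separators are unions of two cliques.

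### Results and organization of the paper

After the preliminaries in Section 2, we show in Section 3 that $K_{2,3}$ can be detected in time $\mathcal O(n^5(n+m))$ (Theorem 3.4). The whole proof is in Sections 3.1 and 3.2, and it uses no external result. We choose a model in which the branch set of one vertex of degree 3 is as small as possible, and show that it is cut off from the opposite branch set by the neighborhoods of four vertices. In Section 3.3, the same scheme handles $K_{2,q}$ for every fixed $q$ (Theorem 3.7).

In Section 4, we detect $W_4$ and $K_5^-$ by splitting along cutsets of size at most two (Theorem 4.5). Besides chordality testing, this uses only a classical theorem of Wagner. In Section 5, we treat an arbitrary $H$ in graphs of bounded tree-independence number, from first principles (Theorem 5.2). The structure theorems of [8] are used only in Corollary 5.3, to pass to the proper induced minors of $W_4$, $K_5^-$, and $K_{2,q}$.

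The closest earlier technique is that of Chudnovsky and Maier [5]. For other problems, they also guess a few vertices so that a component of an explicit induced subgraph stays on one side of an unknown separator. Guessing a superset of a separator is the idea of the container method [1], and moving a vertex between branch sets is a familiar step [4, 6, 10]. To our knowledge, Lemma 3.3 and the resulting algorithms of Section 3 are new. Other borrowed ideas are credited where they occur.

## 2 Preliminaries

### 2.1 Definitions and notation

Graphs are finite and simple, and the input graph $G$ has $n$ vertices and $m$ edges. We identify a vertex set with the subgraph it induces, and connected sets are nonempty. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. The largest size of an independent subset of $X$ is $\alpha(X)$. Two disjoint sets are *adjacent* if some edge joins them, and *anticomplete* otherwise. A *hole* is a chordless cycle of length at least 4, and a graph is *chordal* if it has no hole.

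A *model* of $H$ in $G$ is a family of disjoint connected *branch sets*, one for each vertex of $H$, such that two branch sets are adjacent exactly when the corresponding vertices are. A model exists if and only if $H$ is an induced minor of $G$. It is *minimal* if no proper subset of the union of its branch sets contains a model of $H$. To *detect* $H$ is to decide whether a model exists.

We use two elementary facts.

* **(F1)** A connected set $A$ with $|A|\ge2$ has distinct vertices $a,a'$ such that $A\setminus\{a\}$ and $A\setminus\{a'\}$ are connected: take two leaves of a spanning tree.
* **(F2)** If $M$ is a union of at most $p$ induced paths, then $|M\cap X|\le 2p\,\alpha(X)$ for every set $X$, since an induced path is a union of two independent sets.

### 2.2 From deciding to finding

The following self-reduction, also used in [4], lets us consider only decision problems.

**Lemma 2.1.** *Suppose that a fixed graph $H$ can be detected in polynomial time in a class closed under induced minors. Then a minimal model of $H$, when there is one, can be found in polynomial time in that class.*

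*Proof.* Delete vertices for as long as $H$ remains an induced minor, and call the result $G'$. Every model in $G'$ covers $V(G')$ and is minimal. Next, contract edges for as long as $H$ remains an induced minor, and call the result $G''$.

A model in $G''$ lifts to one in $G'$, so it covers $V(G'')$. Its branch sets are single vertices, since otherwise another edge could be contracted. Hence $G''\cong H$, and the sets contracted to its vertices form the required model. ∎

## 3 Detecting $K_{2,q}$

### 3.1 Reducing to one connected set

Fix $q\ge2$. A *witness* is a triple $(A,B,I)$, where $A$ and $B$ are anticomplete connected sets and $I\subseteq N(A)\cap N(B)$ is an independent set of size $q$. The next lemma is essentially [8, Lemma 3.2].

**Lemma 3.1.** *A graph contains $K_{2,q}$ as an induced minor if and only if it has a witness.*

*Proof.* A witness gives a model. Conversely, take a model with branch sets $A,B$ in one part and $Y_1,\dots,Y_q$ in the other. In each $Y_i$, take a shortest path from $N(A)\cap Y_i$ to $N(B)\cap Y_i$. Put its first vertex into $I$ and add its other vertices to $B$. The added vertices have no neighbor in $A$, so the result is a witness. ∎

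Call $A$ a *side* if some triple $(A,B,I)$ is a witness. In a witness, $B$ can be enlarged to a component of $G\setminus N[A]$, and every such component satisfies $N(B)\subseteq N(A)$. Thus a connected set $A$ is a side if and only if $\alpha(N(B))\ge q$ for some component $B$ of $G\setminus N[A]$. This can be tested in polynomial time.

A witness $(A,B,I)$ is *optimal* if $A$ is a side of minimum size and $B$ is a component of $G\setminus N[A]$. If there is a witness, then there is an optimal one.

To find a side, it is enough to know a superset of $N(B)$ and its intersection with $A$.

**Lemma 3.2.** *Let $(A,B,I)$ be a witness and let $Z\supseteq N(B)$. If $A^*$ is the component of $G\setminus(Z\setminus A)$ containing $A$, then $(A^*,B,I)$ is a witness.*

*Proof.* Since $N(B)\subseteq Z\setminus A$, the set $A^*$ avoids $N(B)$. It is connected and has a vertex outside $B$, so it also avoids $B$. Hence $A^*$ is anticomplete to $B$, and $I\subseteq N(A^*)$. ∎

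### 3.2 The case of $K_{2,3}$

In this subsection, $q=3$.

**Lemma 3.3.** *Let $(A,B,I)$ be an optimal witness. There are distinct vertices $y,z\in I$ and vertices $a,a',c\in A$, not necessarily distinct, such that the set*
$$Z=N[y]\cup N[z]\cup\bigl(N(a)\cap N(a')\bigr)$$
*satisfies $N(B)\subseteq Z$ and $Z\cap A\subseteq\{a,a',c\}$.*

*Proof.* If $A=\{a\}$, then $N(B)\subseteq N(a)$. Take $a'=c=a$ and any two vertices $y,z$ of $I$.

Otherwise, choose $a,a'$ as in (F1). Since $A\setminus\{a\}$ is not a side, some $y\in I$ has $a$ as its only neighbor in $A$. Likewise, some $z\in I$ has $a'$ as its only neighbor in $A$. In particular, $y\neq z$.

Let $x\in N(B)\setminus(N[y]\cup N[z])$, and suppose that $x$ is not adjacent to $a$. Consider the triple
$$\bigl(A\setminus\{a\},\ B\cup\{y\},\ \{a,x,z\}\bigr).$$
The first two sets are connected and anticomplete, and the third is independent. Each of $a,x,z$ has a neighbor in $A\setminus\{a\}$; for $x$, this follows from $N(B)\subseteq N(A)$. Finally, $a$ is adjacent to $y$, while $x$ and $z$ have neighbors in $B$. So the triple is a witness, contrary to the minimality of $|A|$. Thus $x$ is adjacent to $a$ and, by symmetry, to $a'$. This proves $N(B)\subseteq Z$.

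No vertex of $A\setminus\{a,a'\}$ lies in $N[y]\cup N[z]$. So if $a$ and $a'$ have no common neighbor in $A$, we may take $c=a$. Suppose that they have a common neighbor $c\in A$. The third vertex of $I$ is adjacent to $a$ by the previous paragraph, so $(\{a,c,a'\},B,I)$ is a witness. By minimality, $A=\{a,c,a'\}$. ∎

**Theorem 3.4.** *The graph $K_{2,3}$ can be detected as an induced minor in time $\mathcal O(n^5(n+m))$.*

*Proof.* For every 5-tuple $(y,z,a,a',c)$ of vertices with $y$ and $z$ distinct and nonadjacent, do the following.

1. Compute $Z=N[y]\cup N[z]\cup(N(a)\cap N(a'))$ and the component $A^*$ of $G\setminus(Z\setminus\{a,a',c\})$ containing $a$.
2. Answer *yes* if some component $B^*$ of $G\setminus N[A^*]$ satisfies $y,z\in N(B^*)$ and $N(B^*)\not\subseteq N[y]\cup N[z]$.

If no tuple succeeds, answer *no*. Each tuple takes time $\mathcal O(n+m)$: mark $N[y]\cup N[z]$, perform two graph searches, and scan the edges leaving each component $B^*$.

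If the answer is yes, pick $x\in N(B^*)\setminus(N[y]\cup N[z])$. Then $(A^*,B^*,\{x,y,z\})$ is a witness.

Conversely, let $(A,B,I)$ be an optimal witness, and consider the tuple given by Lemma 3.3. Then $Z\setminus\{a,a',c\}=Z\setminus A$, so $(A^*,B,I)$ is a witness by Lemma 3.2. The component $B^*$ containing $B$ satisfies $I\subseteq N(B^*)$, and so it passes Step 2. Lemma 3.1 completes the proof. ∎

### 3.3 The general case

For larger $q$, we obtain $Z$ from a vertex ordering. Following [17], a graph is *inductively $k$-independent* if every nonempty induced subgraph $G'$ has a vertex $v$ with $\alpha(N_{G'}[v])\le k$.

**Lemma 3.5.** *Fix $k$. Given an inductively $k$-independent graph $G$, one can compute in polynomial time sets $X_1,\dots,X_n$ with $\alpha(X_i)\le k$ such that every $S\subseteq V(G)$ is covered by at most $\alpha(S)$ of them.*

*Proof.* Greedily order the vertices as $v_1,\dots,v_n$ so that each set $X_i=N[v_i]\setminus\{v_1,\dots,v_{i-1}\}$ has $\alpha(X_i)\le k$. To cover $S$, repeatedly take its first uncovered vertex $v_i$ and use $X_i$. The vertices taken are pairwise nonadjacent. ∎

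The next proof follows a standard argument for finding a simplicial vertex in a chordal graph; compare [3].

**Lemma 3.6.** *If no side of $G$ is a single vertex, then $G$ is inductively $(q-1)$-independent.*

*Proof.* The hypothesis passes to induced subgraphs, so it suffices to find a vertex $v$ with $\alpha(N[v])<q$. We use induction on $n$. If $G$ is complete, any vertex works.

Otherwise, choose a vertex $u$ and a component $C$ of $G\setminus N[u]$ with $|C|$ maximum. Since $\{u\}$ is not a side, $\alpha(N(C))<q$. Let $R=V(G)\setminus N[C]$, which contains $u$. Every $r\in R$ is adjacent to every $t\in N(C)$, since otherwise $C\cup\{t\}$ would be a larger connected set in $G\setminus N[r]$.

By induction, some $v\in R$ has $\alpha(N[v]\cap R)<q$. An independent subset of $N[v]$ lies entirely in $R$ or entirely in $N(C)$, so $\alpha(N[v])<q$. ∎

**Theorem 3.7.** *For every fixed $q\ge0$, the graph $K_{2,q}$ can be detected as an induced minor in polynomial time.*

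*Proof.* For $q\le1$, it is enough to look for $K_{2,q}$ as an induced subgraph. For $q\ge2$, proceed as follows.

1. If a single vertex is a side, answer *yes*. Otherwise, compute $X_1,\dots,X_n$ by Lemmas 3.5 and 3.6, with $k=q-1$.
2. For every union $Z$ of at most $2q$ sets $X_i$ and every $K\subseteq Z$ with $|K|\le4q^3$, answer *yes* if some component of $G\setminus(Z\setminus K)$ is a side.
3. Otherwise, answer *no*.

The algorithm is polynomial, and a positive answer is correct by Lemma 3.1. Conversely, let $(A,B,I)$ be an optimal witness. We may assume that $|A|\ge2$.

By (F1), $A$ splits into two connected parts. Neither is a side, and every vertex of $N(B)$ has a neighbor in one of them, so $\alpha(N(B))<2q$. Hence some set $Z$ in Step 2 contains $N(B)$. Note that $\alpha(Z)\le2q^2$.

Fix $a\in A$. For each $x\in I$, take an induced path in $A$ from $a$ to a neighbor of $x$. The union of these $q$ paths is a side, so it equals $A$. By (F2), $|Z\cap A|\le4q^3$. Thus Step 2 considers $K=Z\cap A$, and it finds a side by Lemma 3.2. ∎

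## 4 Detecting $W_4$ and $K_5^-$

The graph $W_4$ consists of a 4-cycle and a vertex adjacent to all its vertices. Both $W_4$ and $K_5^-$ are 3-connected, which suggests splitting $G$ along small cutsets, as is done in [8] to bound the tree-independence number. For exact detection, the edges created by splitting must be treated as optional.

### 4.1 Reducing to 3-connected graphs

A *marked graph* is a graph in which some edges are declared *optional*. A *weak model* of $H$ is defined like a model, except that optional edges may join the branch sets of nonadjacent vertices of $H$. When no edge is optional, weak models are just models.

**Lemma 4.1.** *Let $H$ be 3-connected. Let $J$ be a marked graph with a minimum cutset $S$ of size at most 2, possibly empty, and let $C$ be a component of $J\setminus S$. Put $J_1=J[C\cup S]$ and $J_2=J\setminus C$. If $S$ consists of two nonadjacent vertices, join them by an optional edge in both $J_1$ and $J_2$. Then $J$ has a weak model of $H$ if and only if $J_1$ or $J_2$ has one.*

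*Proof.* Take a weak model in $J$. At most two branch sets meet $S$. Since $H$ is 3-connected, the union of the others is connected, so it lies in $J_i\setminus S$ for some $i$. Intersect every branch set with $V(J_i)$.

Only the branch sets meeting $S$ can change. Since $S$ is a clique of $J_i$, they remain connected, and if there are two of them, they are adjacent. No other adjacency is lost, and the only new edge is optional. So we obtain a weak model in $J_i$.

Conversely, a weak model in $J_i$ is one in $J$, unless an edge $uv$ was added and $u,v$ lie in branch sets of equal or adjacent vertices of $H$. In that case, take a component $D$ of $J\setminus S$ outside $J_i$. By the minimality of $S$, we have $N(D)=\{u,v\}$. Adding $D$ to the branch set containing $u$ replaces the edge $uv$ and creates no other adjacency. ∎

### 4.2 The 3-connected case

For graphs without optional edges, the two characterizations below appear in [8]. We prove the marked versions directly.

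A *weak hole* is a cycle of length at least 4 whose chords are all optional. A chord divides a weak hole into two cycles, each of which is a triangle or a weak hole. Hence a shortest weak hole is chordless or has length 4. We can therefore test for a weak hole by testing chordality and inspecting all 4-cycles.

The next proof uses the extremal choice from Tutte's argument for nonseparating cycles [15].

**Lemma 4.2.** *A 3-connected marked graph $J$ with at least five vertices has a weak model of $W_4$ if and only if it has a weak hole.*

*Proof.* A weak model becomes a model after some optional edges are deleted. Chordal graphs are closed under induced minors, so the resulting graph has a hole. This is a weak hole of $J$.

Conversely, suppose that $J$ has a weak hole but no weak model of $W_4$. If $C$ is a weak hole, then every component of $J\setminus C$ has exactly three neighbors on $C$. Indeed, it has at least three by 3-connectivity. If it had four, we could cut $C$ into four arcs adjacent to it and obtain a weak model of $W_4$.

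A shortest weak hole is chordless or has length 4, so it does not span $J$. We can thus choose a weak hole $C$ and a component $D$ of $J\setminus C$ with $|D|$ maximum. Since $|C|\ge4$, some arc $P$ of $C$ has distinct ends $p,p'\in N(D)$ and a nonempty interior disjoint from $N(D)$. The third neighbor of $D$ lies in $C\setminus P$.

Let $R$ be a shortest path in $J\setminus\{p,p'\}$ from the interior of $P$ to $C\setminus P$, with ends $u\in P$ and $w\notin P$. Its interior avoids $C$, and it avoids $D$ because $u\notin N(D)$. Let $Q$ and $Q'$ be the arcs of $C$ from $u$ to $w$ through $p$ and $p'$, respectively. The cycle $Q\cup R$ avoids the connected set $D\cup\{p'\}$, so it is not a weak hole, by the choice of $D$. The same holds for $Q'\cup R$.

Suppose that $R$ has internal vertices. They lie in a component of $J\setminus C$ that has only one neighbor besides $u$ and $w$. So the interior of one of $Q,Q'$ is anticomplete to the interior of $R$. That arc forms a weak hole with $R$, a contradiction.

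Hence $R$ is a chord of $C$, and both $Q\cup R$ and $Q'\cup R$ are triangles. Thus $C=upwp'u$ and $w\in N(D)$. Now $\{p\},\{u\},\{p'\},D$, together with the center $\{w\}$, form a weak model of $W_4$, a contradiction. ∎

For $K_5^-$, we use the following theorem about ordinary minors. Here a *wheel* is a cycle together with a vertex adjacent to all its vertices, and the *prism* is the complement of $C_6$.

**Theorem 4.3** (Wagner [16]; see also [9]). *A 3-connected graph has no $K_5^-$ minor if and only if it is a wheel, the prism, or $K_{3,3}$.*

**Lemma 4.4.** *A 3-connected marked graph $J$ with at least five vertices has no weak model of $K_5^-$ if and only if it is a wheel, the prism, $K_{3,3}$, or a complete graph without optional edges.*

*Proof.* The statement is clear for complete graphs. By Theorem 4.3, it remains to show that if $J$ is not complete and has a $K_5^-$ minor, then it has a $K_5^-$ induced minor. Suppose not. Then the five branch sets of the minor are pairwise adjacent.

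**Claim.** *Let $Q_1,\dots,Q_4,D$ be disjoint connected sets, with the $Q_i$ pairwise adjacent and $D$ adjacent to at least three of them. Then some vertex of $D$ is adjacent to all four.*

*Proof of claim.* Take $D$ inclusion-minimal. It is adjacent to all four sets, since otherwise we have a model of $K_5^-$. If $|D|\ge2$, split it into connected parts $D_1,D_2$. By minimality, each part is adjacent to at most two of the sets. So we may assume that $D_1$ is adjacent to exactly $Q_1,Q_2$, and $D_2$ to exactly $Q_3,Q_4$. Then $D_1,Q_1,Q_2,Q_3\cup D_2,Q_4$ form a model of $K_5^-$, a contradiction. ◇

Using the claim, shrink the five branch sets to single vertices, one after another. Extend the resulting clique to a maximal clique $Q$. A component of $J\setminus Q$ has at least three neighbors in $Q$, so by the claim it contains a vertex $v$ with at least four neighbors in $Q$. By maximality, $v$ also has a non-neighbor in $Q$. These two vertices, together with three neighbors of $v$ in $Q$, induce $K_5^-$, a contradiction. ∎

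**Theorem 4.5.** *The graphs $W_4$ and $K_5^-$ can be detected as induced minors in polynomial time.*

*Proof.* Start with $G$ and no optional edges. Split repeatedly by Lemma 4.1, discarding graphs with at most four vertices. A split replaces an $s$-vertex graph by two smaller graphs with at most $s+2$ vertices in total. By induction, there are at most $\max\{n-3,0\}$ splits. The remaining graphs are 3-connected, and Lemmas 4.2 and 4.4 decide the problem for each of them. ∎

## 5 Graphs of bounded tree-independence number

A *tree decomposition* of $G$ assigns a *bag* $\beta(t)\subseteq V(G)$ to each node $t$ of a tree. Every edge must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. The *tree-independence number* of $G$ is the least $k$ such that some tree decomposition has $\alpha(\beta(t))\le k$ for all $t$. It does not increase under vertex deletion or edge contraction: perform the same operation in every bag.

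The next lemma is known, with the better bound $8k$ [7]. Lemma 3.5 gives a short proof by the usual balanced-separator recursion [14], much as for hypertree width [2].

**Lemma 5.1.** *Fix $k$. Given a graph of tree-independence number at most $k$, one can compute in polynomial time a tree decomposition whose bags have independence number at most $3k^2+3$.*

*Proof.* Fix, for the analysis only, a rooted tree decomposition whose bags have independence number at most $k$. In any nonempty induced subgraph, take a vertex whose topmost bag is deepest. Its closed neighborhood in that subgraph lies in this bag. So $G$ is inductively $k$-independent, and Lemma 3.5 applies. Let $\mathcal Z$ be the family of unions of at most $k$ of the sets $X_i$. Every bag lies in a member of $\mathcal Z$, and every member has independence number at most $k^2$.

Given a set $W$, call a connected set $D$ *heavy* if $\alpha(W\cap D)>\alpha(W)/2$. No two heavy sets are anticomplete. Suppose that $G\setminus\beta(t)$ has a heavy component for every $t$, and let each node point toward the branch of the tree containing that component. Some two adjacent nodes point to each other, and their heavy components are anticomplete, a contradiction. Hence $G\setminus Z$ has no heavy component for some $Z\in\mathcal Z$.

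Put $c=k^2+1$. Given a nonempty set $C$ such that $W=N(C)$ has $\alpha(W)\le2c$, we construct a decomposition of $G[N[C]]$ whose root bag contains $W$. Search $\mathcal Z$ for a set $Z$ such that every component $D$ of $G\setminus Z$ has $\alpha(W\cap D)\le c$. Pick $w\in C$ and let $Y=(Z\cap C)\cup\{w\}$. The root bag is $W\cup Y$, which has independence number at most $3c$.

Each component $C'$ of $C\setminus Y$ lies in a component $D$ of $G\setminus Z$, and
$$N(C')\subseteq W\cup Y,\qquad N(C')\subseteq(W\cap D)\cup Z\cup\{w\}.$$
The second inclusion gives $\alpha(N(C'))\le2c$, so we can recurse on $C'$. The first allows us to attach the resulting decomposition to the root. We start with $C=V(G)$. The sets $Y$ are disjoint and nonempty, so there are at most $n$ calls. ∎

We finish with a standard dynamic program. As in [4, 13], it is polynomial because a suitable solution meets each bag in boundedly many vertices. Here this bound is just (F2).

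**Theorem 5.2.** *Fix $H$ and $k$. Given a graph $G$ of tree-independence number at most $k$, one can in polynomial time find a minimal model of $H$ or determine that there is no model.*

*Proof.* By Lemma 2.1, it suffices to detect $H$. Put $\rho=|V(H)|+2|E(H)|$. Enumerate all sets $R$ of at most $\rho$ *terminals*, with a surjective map $f_0\colon R\to V(H)$ such that two distinct labels occur on adjacent terminals exactly when they are adjacent in $H$.

A *labeling* of a set $U\supseteq R$ is a partial map from $U$ to $V(H)$ that extends $f_0$, such that adjacent labeled vertices have equal or adjacent labels. Two vertices are *linked* if they are joined by a path in $U$ whose vertices all carry the same label. A *solution* is a labeling of $V(G)$ in which any two terminals with the same label are linked. A solution gives a model: for each label, take the vertices linked to its terminals.

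Conversely, suppose that there is a model. Choose as terminals a root vertex in each branch set and, for each edge of $H$, the ends of an edge of $G$ realizing it. Within each branch set, join the root to every terminal by an induced path, and label only these paths. This gives a solution whose labeled vertices form a union of at most $\rho$ induced paths.

Compute a decomposition by Lemma 5.1 and add $R$ to every bag. By duplicating nodes, make it a rooted tree with at most two children per node. By (F2), the solution just described labels at most $r=2\rho(3k^2+3+\rho)$ vertices of each bag.

For a node $t$, let $V_t$ be the union of the bags at or below $t$. A labeling of $V_t$ is *sparse* if it labels at most $r$ vertices of each of these bags. Its *trace* consists of its restriction to $\beta(t)$ and the list of linked pairs in $\beta(t)$. There are $n^{\mathcal O(r)}$ possible traces. We compute those of the sparse labelings from the leaves upward.

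Let $t$ have children $t_i$. The sets $V_{t_i}\setminus\beta(t)$ are pairwise anticomplete, and $V_{t_i}\cap\beta(t)=\beta(t_i)\cap\beta(t)$. Hence the sparse labelings of $V_t$ are exactly the unions of the following:

* a labeling $g$ of $\beta(t)$ with at most $r$ labeled vertices;
* for each child, a sparse labeling $f_i$ of $V_{t_i}$ with the same restriction to $\beta(t_i)\cap\beta(t)$ as $g$.

By cutting paths at their vertices in $\beta(t)$, we see that the linked pairs in $\beta(t)$ are the transitive closure of those linked under $g$ or under some $f_i$. So compatibility and the resulting trace depend only on $g$ and the traces of the $f_i$, and we can try all combinations.

Answer *yes* if, for some choice of terminals, a trace at the root links all pairs of terminals with equal labels. By the above, this happens exactly when $G$ has a model of $H$. ∎

We can now state the result for arbitrary input graphs in its full form.

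**Corollary 5.3.** *Let $H$ be a fixed induced minor of $W_4$, of $K_5^-$, or of some $K_{2,q}$. Given any graph, one can in polynomial time find a minimal model of $H$ or determine that there is no model.*

*Proof.* By Lemma 2.1, it suffices to detect $H$. For $W_4$, $K_5^-$, and $K_{2,q}$ themselves, this is done by Theorems 3.7 and 4.5.

Otherwise, $H$ is a proper induced minor of one of these graphs, say $H_0$, where we may take $q\ge2$. First test for $H_0$. If it is present, then so is $H$. If not, then by [8], the input has tree-independence number at most $4$ when $H_0\in\{W_4,K_5^-\}$, and at most $2q-2$ when $H_0=K_{2,q}$. Theorem 5.2 then applies. ∎
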